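\documentclass[12pt,oneside,reqno]{amsart}

\usepackage[letterpaper,textwidth=6.9in,textheight=9.6in,centering]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathbb{S}}

\title[Sharp Inclusions for Second Projection Bodies]{\large Sharp Inclusions for Second Projection Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Saroglou asked for the best constants in the inclusions between a convex body and its second projection body. We solve this problem for general convex bodies in three dimensions: if $K$ has volume one and centroid at the origin, then $4K\subset\Pi^2K\subset 18K$. Both equality cases are determined. The proof estimates the Minkowski integral of the parallel sections of $K$. For zonoids we obtain a sharp bound for this integral in every dimension, which is a reverse Brunn--Minkowski inequality.
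\end{abstract}

\maketitle

\section{Introduction}

The {\it projection body} $\Pi K$ of a convex body $K\subset\R^n$ is the origin-symmetric convex body with support function
\[
h_{\Pi K}(u)=\big|K|u^\perp\big|,\qquad u\in\Sph^{n-1}.
\]
The {\it second projection body} is $\Pi^2K=\Pi(\Pi K)$. For $\phi\in \mathrm{GL}(n)$ one has $\Pi^2(\phi K)=|\det\phi|^{n-2}\phi\,\Pi^2K$, so the position of $\Pi^2K$ relative to $|K|^{n-2}K$ is a linear invariant. It governs the volume of the projection body through the mixed volume identity
\begin{equation}\label{eq:class}
|\Pi K|=V(\Pi^2K,K,\ldots,K).
\end{equation}
This led Saroglou \cite[Problem 1.1]{Sar2015} to the following question.

\vskip 3pt
\noindent{\bf Inclusion problem.} {\it Given a class of convex bodies in $\R^n$, find the smallest $a$ and the largest $b$ such that
\[
b\,|K|^{n-2}K\subset\Pi^2K\subset a\,|K|^{n-2}K
\]
for every $K$ in the class.}
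\vskip 3pt

\noindent Since $\Pi^2K$ does not change when $K$ is translated, an origin has to be chosen. We always place it at the centroid.

We review what is known. Weil \cite{Weil} determined the polytopes that are homothetic to their second projection bodies. Saroglou \cite{Sar2015}, who was mainly concerned with symmetric bodies and zonoids, proved in $\R^3$ that $b=6$ for symmetric bodies and that $a=8$ for zonoids. He conjectured that $a=2^n$ for zonoids in $\R^n$. We know of no sharp inclusion for bodies without a center of symmetry.

By \eqref{eq:class}, an upper inclusion gives $|\Pi K|\le a|K|^{n-1}$. The best constant in this integrated inequality is the subject of Schneider's projection problem \cite{Sch1982}; see also Lutwak--Yang--Zhang \cite{LYZ}. Brannen \cite{Brannen} conjectured that simplices are extremal among all convex bodies. Saroglou \cite{Sar2011} treated three-dimensional zonoids, cones and double cones, and Henk \cite{Henk} treated zonotopes with $n+1$ generators. In 2026, Chen, Feng, Li, Xi and Xu \cite{CFLXX} proved Brannen's inequality in $\R^3$,
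\begin{equation}\label{eq:brannen}
|\Pi K|\le 18\,|K|^2,
\end{equation}
by monotonicity of mixed volumes in $\R^6$ and $\R^9$. Feng, Hu, Liu and Xu \cite{FHLX} showed that equality in \eqref{eq:brannen} holds only for tetrahedra, and that Brannen's conjecture is false for $n\ge9$.

This paper solves the inclusion problem for the class of all convex bodies in $\R^3$. It turns out that \eqref{eq:brannen} is the average of an inequality that holds in every single direction.

\vskip 5pt
\noindent{\bf Main Result.} {\it Let $K\subset\R^3$ be a convex body with centroid at the origin. Then
\[
4\,|K|\,K\ \subset\ \Pi^2K\ \subset\ 18\,|K|\,K,
\]
and both constants are sharp. More precisely, let $u\in\Sph^2$. Then $h_{\Pi^2K}(u)=18|K|h_K(u)$ if and only if $K$ is a tetrahedron and $u$ is the outer normal of one of its facets. Moreover, $h_{\Pi^2K}(u)=4|K|h_K(u)$ if and only if $K$ is a cone over a centrally symmetric base and $u$ is the inner normal of the base.}
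\vskip 5pt

The proof is two-dimensional. We sweep $K$ by the planes orthogonal to $u$ and form the Minkowski integral $\Sigma_uK$ of the sections, which is the {\it fiber body} of Billera--Sturmfels \cite{BS}; see also Mathis--Meroni \cite{MM}. The number $h_{\Pi^2K}(u)$ is the area of the difference body of $\Sigma_uK$, and the area of $\Sigma_uK$ is a double integral of mixed areas of sections. The mixed area is concave in each of the two levels, so it lies below its tangent line along the diagonal. Since it is also symmetric, we need this bound on one side of the diagonal only. The one-sided integral produces exactly the distance from the centroid to the supporting plane.

The fiber body is defined in every dimension, and for zonoids we find the sharp upper bound for its volume.

\begin{theorem}\label{thm:zonoid}
Let $Z\subset\R^n$, $n\ge2$, be a zonoid with interior points, and let $w$ be its width in the direction $u\in\Sph^{n-1}$. Then
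\[
|\Sigma_uZ|\le w^{n-2}\,|Z|.
\]
Equality holds for every parallelotope and every $u$.
\end{theorem}

In words, the volume of the Minkowski average of the parallel sections of a zonoid is at most the average of their volumes. For $n=3$ this is equivalent to Saroglou's inclusion $\Pi^2Z\subset8|Z|Z$. In every dimension it implies his conjectured inclusion for sums of $n+1$ segments.

Two cases of the inclusion problem that Saroglou singled out are not settled here: the upper constant for symmetric bodies in $\R^3$, and the upper constant for arbitrary zonoids in higher dimensions. On the former, see Remark \ref{rem:symmetric}.

Section \ref{sec:tools} expresses $\Pi^2K$ through fiber bodies, and Section \ref{sec:mixed} estimates their area. Section \ref{sec:ineq} proves the two inclusions and Section \ref{sec:eq} treats equality. Section \ref{sec:cons} gives consequences. Theorem \ref{thm:zonoid} is proved in Section \ref{sec:zonoid}, which depends only on Section \ref{sec:tools}.

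\section{Basic notation and tools}\label{sec:tools}

A convex body is a compact convex set with interior points. We write $|\cdot|$ for volume in the ambient space, which for sections and projections is the relevant hyperplane. The support function of $K$ is $h_K$, and its surface area measure is $S_K$. Our general reference is Schneider \cite{Schneider}.

For non-empty compact convex sets $L,L'$ in a plane, $V(L,L')$ denotes the mixed area. It is symmetric, continuous, translation invariant, and monotone and Minkowski linear in each argument. It satisfies $V(L,L)=|L|$ and Minkowski's inequality
\begin{equation}\label{eq:mink}
V(L,L')\ge\sqrt{|L|\,|L'|}.
\end{equation}
We shall also use the bounds for the planar difference body. The first follows from the Brunn--Minkowski inequality, and the second is the planar Rogers--Shephard inequality.

\begin{theorem}[\cite{RS}, {\cite[Section 10.1]{Schneider}}]\label{thm:diff}
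Every planar convex body $L$ satisfies
\[
4|L|\le|L-L|\le6|L|.
\]
Equality holds on the left if and only if $L$ is centrally symmetric, and on the right if and only if $L$ is a triangle.
\end{theorem}

Let $K\subset\R^n$ be a convex body and $u\in\Sph^{n-1}$. Put $w=h_K(u)+h_K(-u)$. We label the sections of $K$ by their depth below the supporting hyperplane with outer normal $u$:
\[
K_t=\{y\in u^\perp:\ y+(h_K(u)-t)u\in K\},\qquad A(t)=|K_t|,\qquad 0\le t\le w.
\]
The convexity of $K$ gives
\begin{equation}\label{eq:concave}
(1-\lambda)K_s+\lambda K_t\subset K_{(1-\lambda)s+\lambda t},\qquad 0\le\lambda\le1.
\end{equation}
Together with the compactness of $K$, this shows that $t\mapsto K_t$ is continuous on the closed interval $[0,w]$. If the centroid of $K$ is the origin, then
\begin{equation}\label{eq:centroid}
\int_0^w tA(t)\,dt=\int_K\big(h_K(u)-x\cdot u\big)\,dx=|K|\,h_K(u).
\end{equation}

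The {\it fiber body} $\Sigma_uK\subset u^\perp$ is the Minkowski integral $\int_0^wK_t\,dt$, that is,
\[
h_{\Sigma_uK}(v)=\int_0^w h_{K_t}(v)\,dt,\qquad v\in u^\perp.
\]
It has interior points in $u^\perp$. It depends continuously on the convex body $K$, by dominated convergence, because sections through interior points do.

\begin{lemma}\label{lem:formula}
For every convex body $K\subset\R^3$ and every $u\in\Sph^2$,
\[
h_{\Pi^2K}(u)=|\Sigma_uK-\Sigma_uK|.
\]
\end{lemma}

\begin{proof}
Let $v\in u^\perp$ be a unit vector. At depth $t$, the projection $K|v^\perp$ has a chord whose length is the width of $K_t$ in the direction $u\times v$. Hence
\[
h_{\Pi K}(v)=\int_0^w\big(h_{K_t}(u\times v)+h_{K_t}(-u\times v)\big)\,dt=h_{\Sigma_uK-\Sigma_uK}(u\times v).
\]
The restriction of $h_{\Pi K}$ to $u^\perp$ is the support function of $\Pi K|u^\perp$. This projection is therefore the image of $\Sigma_uK-\Sigma_uK$ under a quarter turn, and its area is $h_{\Pi^2K}(u)$ by definition.
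\end{proof}

\section{Mixed areas of parallel sections}\label{sec:mixed}

Throughout this section $K\subset\R^3$ and $u\in\Sph^2$ are fixed. Set
\[
M(s,t)=V(K_s,K_t),\qquad s,t\in[0,w].
\]
The function $M$ is continuous and symmetric, and $M(t,t)=A(t)$. By \eqref{eq:concave} it is concave in each variable. Approximating $\Sigma_uK$ by Riemann sums and using the symmetry of $M$, we obtain
\begin{equation}\label{eq:double}
|\Sigma_uK|=\int_0^w\!\!\int_0^wM(s,t)\,ds\,dt=2\int_0^w\!\!\int_0^tM(s,t)\,ds\,dt.
\end{equation}
By the Brunn--Minkowski inequality, $\sqrt A$ is concave. It is also continuous on $[0,w]$, so $A$ is absolutely continuous there. Note that $A>0$ on $(0,w)$.

\begin{lemma}\label{lem:tangent}
If $0\le s\le t\le w$ and $t>0$, then
\begin{equation}\label{eq:chord}
M(s,t)\ge\frac st\,A(t).
\end{equation}
If $A$ is differentiable at $t\in(0,w)$, then for all $s\in[0,w]$,
\begin{equation}\label{eq:tangent}
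M(s,t)\le A(t)+\frac{s-t}{2}\,A'(t).
\end{equation}
\end{lemma}

\begin{proof}
Fix $t$ and put $f(s)=M(s,t)$. This function is concave and non-negative, and $f(t)=A(t)$, which gives \eqref{eq:chord}.

For \eqref{eq:tangent}, put $g(s)=\sqrt{A(s)A(t)}$. Then $g(t)=f(t)$ and $g'(t)=A'(t)/2$, while $g\le f$ by \eqref{eq:mink}. Let $\ell$ be an affine function with $\ell\ge f$ and $\ell(t)=f(t)$; it exists since $f$ is concave and $t$ is an interior point. The function $\ell-g$ is non-negative and vanishes at $t$, so $\ell'=g'(t)$. Thus $\ell(s)$ is the right-hand side of \eqref{eq:tangent}.
\end{proof}

Integrating the two bounds over the triangle $\{s\le t\}$ yields the estimate on which the Main Result rests.

\begin{proposition}\label{prop:fiber}
Every convex body $K\subset\R^3$ and every $u\in\Sph^2$ satisfy
\begin{equation}\label{eq:fiber}
\int_0^wtA(t)\,dt\ \le\ |\Sigma_uK|\ \le\ 3\int_0^wtA(t)\,dt-\frac{w^2}{2}A(w).
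\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:chord} we have $2\int_0^tM(s,t)\,ds\ge tA(t)$, and the lower bound follows from \eqref{eq:double}. By \eqref{eq:tangent}, for almost every $t$,
\[
2\int_0^tM(s,t)\,ds\le2tA(t)-\frac{t^2}{2}A'(t).
\]
Since $A$ is absolutely continuous,
\[
-\int_0^w\frac{t^2}{2}A'(t)\,dt=\int_0^wtA(t)\,dt-\frac{w^2}{2}A(w).
\]
The upper bound now follows from \eqref{eq:double}.
\end{proof}

\section{Proof of the Main Result}

Let $K\subset\R^3$ have its centroid at the origin. Fix $u\in\Sph^2$ and write $\Sigma=\Sigma_uK$.

\subsection{The Inequality Part}\label{sec:ineq}

By Lemma \ref{lem:formula}, Theorem \ref{thm:diff}, Proposition \ref{prop:fiber} and \eqref{eq:centroid},
\begin{equation}\label{eq:upper}
h_{\Pi^2K}(u)=|\Sigma-\Sigma|\le6|\Sigma|\le18\,|K|\,h_K(u)-3w^2A(w)\le18\,|K|\,h_K(u),
\end{equation}
and
\begin{equation}\label{eq:lower}
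h_{\Pi^2K}(u)=|\Sigma-\Sigma|\ge4|\Sigma|\ge4\,|K|\,h_K(u).
\end{equation}
As $u$ is arbitrary, both inclusions are proved. \qed

\subsection{The Equality Part}\label{sec:eq}

\begin{proposition}\label{prop:eq-upper}
We have $h_{\Pi^2K}(u)=18|K|h_K(u)$ if and only if $K$ is a tetrahedron and $u$ is the outer normal of one of its facets.
\end{proposition}

\begin{proof}
Suppose first that $K$ is such a tetrahedron. Then $K_t$ is a translate of $(1-t/w)K_0$, so $\Sigma$ is a translate of the triangle $\frac w2K_0$. Hence $|\Sigma-\Sigma|=\frac32w^2A(0)$. On the other hand, $\int_0^wtA(t)\,dt=\frac1{12}w^2A(0)$, and equality follows from \eqref{eq:centroid}.

Conversely, suppose that equality holds throughout \eqref{eq:upper}. Then
\begin{enumerate}
\item[(i)] $\Sigma$ is a triangle;
\item[(ii)] $A(w)=0$;
\item[(iii)] for almost every $t$, equality holds in \eqref{eq:tangent} for almost every $s\in[0,t]$, and hence by continuity for every $s\in[0,t]$.
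\end{enumerate}
In the plane, the surface area measure depends linearly on the support function, so $S_\Sigma=\int_0^wS_{K_t}\,dt$. By (i), for almost every $t$ the measure $S_{K_t}$ is concentrated on the three outer normals of $\Sigma$. For these $t$, the section $K_t$ is a positive homothet of $\Sigma$. Writing $r=\sqrt A$, we conclude that $M(s,t)=r(s)r(t)$ almost everywhere, and then everywhere by continuity.

Now (iii) says that, for almost every $t$,
\[
r(s)=r(t)+(s-t)r'(t),\qquad 0\le s\le t.
\]
Letting $t\to w$, we see that $r$ is affine on $[0,w]$. By (ii),
\[
A(t)=(1-t/w)^2A(0).
\]
The convex hull of the face of $K$ at depth $0$ and a point of $K$ at depth $w$ is a cone contained in $K$ with these same section areas. It has the volume of $K$, and so it equals $K$. Therefore $\Sigma$ is a translate of $\frac w2K_0$, and $K_0$ is a triangle by (i).
\end{proof}

\begin{proposition}\label{prop:eq-lower}
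We have $h_{\Pi^2K}(u)=4|K|h_K(u)$ if and only if $K$ is a cone over a centrally symmetric base and $u$ is the inner normal of the base.
\end{proposition}

\begin{proof}
Let $K$ be any cone whose base has inner normal $u$. Then $\Sigma$ is a translate of $\frac w2K_w$, and
\[
|\Sigma|=\frac{w^2}{4}A(w)=\int_0^wtA(t)\,dt.
\]
By Theorem \ref{thm:diff}, equality holds throughout \eqref{eq:lower} for this cone if and only if its base is centrally symmetric.

It remains to show that equality in \eqref{eq:lower} forces $K$ to be a cone of this kind. In that case equality holds in \eqref{eq:chord} almost everywhere, and hence for all $0<s\le t<w$. Then \eqref{eq:mink} gives $A(s)\le(s/t)^2A(t)$. Letting $t\to w$,
\[
A(s)\le(s/w)^2A(w).
\]
The right-hand side is the section area of the cone spanned by the face of $K$ at depth $w$ and a point of $K$ at depth $0$. This cone lies in $K$ and has at least the volume of $K$, so it equals $K$.
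\end{proof}

The {\bf Main Result} follows from Section \ref{sec:ineq} and Propositions \ref{prop:eq-upper} and \ref{prop:eq-lower}.

\section{Consequences}\label{sec:cons}

The upper inclusion may be integrated against the surface area measure of any convex body. This gives a two-body extension of \eqref{eq:brannen}.

\begin{corollary}\label{cor:mixed}
For all convex bodies $K,L\subset\R^3$,
\[
V(\Pi L,\Pi K,\Pi K)\le18\,|K|\,V(K,L,L),
\]
with equality if and only if $K$ and $L$ are positively homothetic tetrahedra.
\end{corollary}

\begin{proof}
Both sides are translation invariant, so we may place the centroid of $K$ at the origin. Cauchy's formula $h_{\Pi L}(v)=\frac12\int|u\cdot v|\,dS_L(u)$ and Fubini's theorem give
\[
V(\Pi L,\Pi K,\Pi K)=\frac13\int_{\Sph^2}h_{\Pi^2K}\,dS_L\le\frac{18|K|}{3}\int_{\Sph^2}h_K\,dS_L=18\,|K|\,V(K,L,L).
\]
By Proposition \ref{prop:eq-upper}, equality holds exactly when $K$ is a tetrahedron and $S_L$ is concentrated on its four outer facet normals. This means that $L$ is a positive homothet of $K$.
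\end{proof}

The case $L=K$ contains both the inequality \eqref{eq:brannen} of \cite{CFLXX} and its equality case from \cite{FHLX}.

\begin{remark}\label{rem:symmetric}
If $K=-K$, then $\Sigma_uK$ is origin-symmetric. Thus $h_{\Pi^2K}(u)=4|\Sigma_uK|$, and Proposition \ref{prop:fiber} gives $\Pi^2K\subset12|K|K$. We do not claim that this is sharp. Brannen \cite{Brannen} conjectured that the octahedron maximizes $|\Pi K|/|K|^2$ among symmetric bodies, with value $9$. In contrast to the general case, this conjecture is not the average of an inclusion. Indeed, let
\[
K=\conv\{\pm e_1,\pm e_2,\pm e_3,\pm(1,\tfrac14,\tfrac14)\}.
\]
Then $|K|=\frac32$, and the area vectors of the eight facets are $\pm\frac12m_i$, where
\[
m_1=(1,-1,-1),\quad m_2=\tfrac54(1,-1,1),\quad m_3=\tfrac54(1,1,-1),\quad m_4=(\tfrac12,1,1).
\]
Hence $\Pi K=\frac12\sum_i[-m_i,m_i]$. We have $h_K(m_1)=1$ and
\[
h_{\Pi^2K}(m_1)=\sum_{i<j}|\det(m_i,m_j,m_1)|=\frac{25}4+\frac{15}4+\frac{15}4=\frac{55}4.
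\]
So the upper constant for symmetric bodies in $\R^3$ is at least $55/6>9$.
\end{remark}

\section{Fiber bodies of zonoids}\label{sec:zonoid}

In this section $d=n-1\ge1$. We first restate Theorem \ref{thm:zonoid} as an inequality between two random determinants.

\subsection{Zonotopes}

Identify $\R^n$ with $\R^d\times\R$ so that $u=(0,1)$. The following formula is the corank-one case of the description of fiber zonotopes in \cite{BS}. We include the short proof.

\begin{lemma}\label{lem:zonotope}
Let $Z=\sum_{i=1}^N[0,c_i(p_i,1)]$, where $c_i>0$ and $p_i\in\R^d$. Then $w=\sum_ic_i$, and $\Sigma_uZ$ is a translate of $\sum_{i<j}c_ic_j[p_i,p_j]$.
\end{lemma}

\begin{proof}
Fix $v\in\R^d$, put $a_i=v\cdot p_i$, and number the generators so that $a_1\ge\cdots\ge a_N$. The support function of the section at height $\tau$, evaluated at $v$, is
\[
\max\Big\{\sum_i\tau_ia_i:\ 0\le\tau_i\le c_i,\ \sum_i\tau_i=\tau\Big\}.
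\]
The maximum is attained by filling $\tau_1,\tau_2,\ldots$ in this order. Its integral over $0\le\tau\le w$ is therefore
\[
\sum_ic_ia_i\Big(\frac{c_i}2+\sum_{j>i}c_j\Big)=\sum_{i<j}c_ic_j\max\{a_i,a_j\}+\frac12\sum_ic_i^2a_i.
\]
The right-hand side does not depend on the numbering, and it is the support function of a translate of the stated zonotope.
\end{proof}

Let $X_i,X_i'$ be independent random points, each taking the value $p_j$ with probability $c_j/w$. The volume formula for zonotopes gives
\begin{align}
|\Sigma_uZ|&=\frac{w^{2d}}{2^d\,d!}\,\E|\det(X_1-X_1',\ldots,X_d-X_d')|,\label{eq:volS}\\
|Z|&=\frac{w^{d+1}}{(d+1)!}\,\E|\det(X_1-X_0,\ldots,X_d-X_0)|.\label{eq:volZ}
\end{align}

\subsection{An inequality for random determinants}

\begin{proposition}\label{prop:det}
Let $X_0,X_1,\ldots,X_d,X_1',\ldots,X_d'$ be independent random points with the same finitely supported distribution in $\R^d$. Then
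\[
\E|\det(X_1-X_1',\ldots,X_d-X_d')|\le\frac{2^d}{d+1}\,\E|\det(X_1-X_0,\ldots,X_d-X_0)|.
\]
Equality holds if the support consists of $d+1$ affinely independent points.
\end{proposition}

The proof combines three known devices. Volumes of simplices are written as integrals of signed indicator cocycles, as in Newman--Rabinovich \cite{NR}. An integer winding number is bounded by its square, in the spirit of Banchoff--Pohl \cite{BP}. The mean square is computed by the orthogonality of degenerate kernels, which goes back to Hoeffding \cite{Hoeffding}.

Let $P$ be the support. Call $p\in\R^d$ {\it generic} if it lies in no affine hull of at most $d$ points of $P$; almost every $p$ is generic. For generic $p$ and $x_0,\ldots,x_d\in P$, define
\[
\varphi_p(x_0,\ldots,x_d)=\sgn\det(x_1-x_0,\ldots,x_d-x_0)\cdot\mathbf 1\big[p\in\conv\{x_0,\ldots,x_d\}\big].
\]
This function is alternating and takes values in $\{0,\pm1\}$. Moreover,
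\begin{equation}\label{eq:crofton}
\int\varphi_p\,dp=\frac{\det(x_1-x_0,\ldots,x_d-x_0)}{d!},\qquad
\int\varphi_p^2\,dp=\frac{|\det(x_1-x_0,\ldots,x_d-x_0)|}{d!}.
\end{equation}

\begin{lemma}\label{lem:cocycle}
For generic $p$ and all $x_0,\ldots,x_{d+1}\in P$,
\[
\sum_{i=0}^{d+1}(-1)^i\varphi_p(x_0,\ldots,\widehat{x_i},\ldots,x_{d+1})=0.
\]
\end{lemma}

\begin{proof}
If $p\notin\conv\{x_0,\ldots,x_{d+1}\}$, all terms vanish. Otherwise the points affinely span $\R^d$, since $p$ is generic. Let $\gamma_i$ be $(-1)^i$ times the oriented volume of the simplex obtained by omitting $x_i$. Then $\gamma\ne0$ spans the space of affine dependences of the points.

The representations of $p$ as a convex combination of $x_0,\ldots,x_{d+1}$ form a segment parallel to $\gamma$. Since $p$ is generic, no representation has two zero coefficients. So the segment is non-degenerate, and exactly one coefficient vanishes at each end. Its index $i$ satisfies $\gamma_i>0$ at one end and $\gamma_i<0$ at the other. These two indices give the only non-zero terms of the sum, and each such term equals $\sgn\gamma_i$.
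\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:det}]
Fix a generic $p$ and put
\[
\psi(x_1,\ldots,x_d)=\E\,\varphi_p(X_0,x_1,\ldots,x_d).
\]
As $\varphi_p$ is alternating, its mean over any two of its arguments vanishes. Hence the mean of $\psi$ over any one argument vanishes. It follows that two values of $\psi$ at independent random points are orthogonal in $L^2$ whenever some random point occurs in one of them and not in the other.

Averaging the identity of Lemma \ref{lem:cocycle} over its first point gives
\begin{equation}\label{eq:cobdry}
\varphi_p(x_0,\ldots,x_d)=\sum_{i=0}^d(-1)^i\psi(x_0,\ldots,\widehat{x_i},\ldots,x_d).
\end{equation}
By orthogonality,
\begin{equation}\label{eq:L2a}
\E\,\varphi_p(X_0,\ldots,X_d)^2=(d+1)\,\E\,\psi(X_1,\ldots,X_d)^2.
\end{equation}

Write $X_i^0=X_i$ and $X_i^1=X_i'$, and define
\[
\omega_p=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\cdots+\varepsilon_d}\,\psi(X_1^{\varepsilon_1},\ldots,X_d^{\varepsilon_d}).
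\]
The $2^d$ terms are again orthogonal, so \eqref{eq:L2a} yields
\begin{equation}\label{eq:L2b}
\E\,\omega_p^2=\frac{2^d}{d+1}\,\E\,\varphi_p(X_0,\ldots,X_d)^2.
\end{equation}

Now fix $x\in P$ and apply \eqref{eq:cobdry} to the points $x,X_1^{\varepsilon_1},\ldots,X_d^{\varepsilon_d}$. The term with index $i\ge1$ does not depend on $\varepsilon_i$, so it cancels in the alternating sum over $\varepsilon$. Therefore
\begin{equation}\label{eq:winding}
\omega_p=\sum_{\varepsilon\in\{0,1\}^d}(-1)^{\varepsilon_1+\cdots+\varepsilon_d}\,\varphi_p(x,X_1^{\varepsilon_1},\ldots,X_d^{\varepsilon_d}).
\end{equation}
In particular $\omega_p$ is an integer, and so $|\omega_p|\le\omega_p^2$. By \eqref{eq:crofton} and the multilinearity of the determinant,
\[
\int\omega_p\,dp=\frac1{d!}\det(X_1-X_1',\ldots,X_d-X_d').
\]
Using \eqref{eq:L2b} and \eqref{eq:crofton}, we conclude that
\[
\frac1{d!}\,\E|\det(X_1-X_1',\ldots,X_d-X_d')|\le\int\E\,\omega_p^2\,dp
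=\frac{2^d}{d+1}\cdot\frac1{d!}\,\E|\det(X_1-X_0,\ldots,X_d-X_0)|.
\]

Finally, suppose that $P$ is the vertex set of a simplex $T$. By \eqref{eq:winding}, the function $p\mapsto\omega_p$ is almost everywhere a constant multiple of the indicator function of $T$. The absolute value of the constant is $|\det(X_1-X_1',\ldots,X_d-X_d')|/(d!\,|T|)$. This is $1$ if the $d$ pairs $X_i,X_i'$ form a spanning tree on $P$, and $0$ otherwise. Hence $|\int\omega_p\,dp|=\int\omega_p^2\,dp$, and equality holds.
\end{proof}

\subsection{Proof of Theorem \ref{thm:zonoid}}

Both sides of the inequality are continuous and translation invariant. We may therefore assume that $Z$ is a zonotope with no generator orthogonal to $u$. After reversing some generators and translating, $Z$ has the form in Lemma \ref{lem:zonotope}. By \eqref{eq:volS}, \eqref{eq:volZ} and Proposition \ref{prop:det},
\[
|\Sigma_uZ|\le w^{d-1}|Z|=w^{n-2}|Z|.
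\]
If $Z$ is a parallelotope, then the $p_i$ are $d+1$ affinely independent points, and equality holds. By continuity it also holds for parallelotopes with a generator orthogonal to $u$. \qed

\vskip 5pt
For an origin-symmetric zonoid $Z\subset\R^3$, Lemma \ref{lem:formula} and Theorem \ref{thm:zonoid} give $h_{\Pi^2Z}(u)=4|\Sigma_uZ|\le8|Z|h_Z(u)$, which is Saroglou's inclusion. In higher dimensions, passing to the linear dependence among the generators gives the following case of his conjecture. It is a directional form of Henk's identity $|\Pi Z|=2^n|Z|^{n-1}$ for these zonotopes \cite{Henk}.

\begin{corollary}
Let $Z\subset\R^n$ be an origin-symmetric zonotope with interior points that is a sum of $n+1$ segments. Then $\Pi^2Z\subset2^n|Z|^{n-2}Z$.
\end{corollary}

\begin{proof}
Let $Z=\frac12\sum_{i=0}^n[-z_i,z_i]$. By continuity we may assume that the numbers $c_i=|\det(z_j:j\ne i)|$ are all positive. By Cramer's rule, the signs of the $z_i$ can be chosen so that $\sum_ic_iz_i=0$. Note that $|Z|=\sum_ic_i$.

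If $x=\sum_ix_ic_iz_i$, then also $x=\sum_l(x_l-x_j)c_lz_l$ for each $j$. Hence
\[
h_{\Pi Z}(x)=\sum_{i<j}\big|\det\big(x,(z_l)_{l\ne i,j}\big)\big|=\sum_{i<j}c_ic_j|x_i-x_j|.
\]
Fix $u\in\Sph^{n-1}$ and an orthonormal basis $f_1,\ldots,f_d$ of $u^\perp$. Write $f_k=\sum_ip_{i,k}c_iz_i$, and put $p_i=(p_{i,1},\ldots,p_{i,d})\in\R^d$. In this basis, $\Pi Z|u^\perp$ is a translate of $2\sum_{i<j}c_ic_j[p_i,p_j]$. By Lemma \ref{lem:zonotope}, it is a translate of twice the fiber body of
\[
Y=\sum_{i=0}^n[0,c_i(p_i,1)],
\]
and the width of $Y$ in the last coordinate direction is $|Z|$.

For $j\ne l$, expanding $f_k=\sum_i(p_{i,k}-p_{j,k})c_iz_i$ gives
\[
|u\cdot z_l|=|\det(f_1,\ldots,f_d,z_l)|=\big|\det(p_i-p_j:i\ne j,l)\big|\prod_{i\ne l}c_i=\big|\det\big(c_i(p_i,1):i\ne l\big)\big|.
\]
Summing over $l$, we get $|Y|=2h_Z(u)$. Theorem \ref{thm:zonoid}, applied to $Y$, now gives
\[
h_{\Pi^2Z}(u)=\big|\Pi Z|u^\perp\big|\le2^d|Z|^{n-2}|Y|=2^n|Z|^{n-2}h_Z(u).\qedhere
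\]
\end{proof}

\end{document}
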